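\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\A}{\underline{\mathrm A}}
\newcommand{\GT}{\underline{\mathrm{GT}}}
\newcommand{\MT}{\underline{\mathrm{MT}}}
\newcommand{\AMT}{\underline{\mathrm{AMT}}}
\newcommand{\SGT}{\underline{\mathrm{SGT}}}
\newcommand{\F}{\underline{\mathrm F}}
\newcommand{\SF}{\underline{\mathrm{SF}}}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\e}{\operatorname{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\nw}{{\nwarrow}}
\newcommand{\nE}{{\nearrow}}
\newcommand{\dbl}{{\nwarrow\mkern-8mu\nearrow}}
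\newcommand{\aL}[1]{{}^{\nwarrow}#1}
\newcommand{\aR}[1]{#1^{\nearrow}}
\newcommand{\aD}[1]{{}^{\nwarrow}#1^{\nearrow}}
\newcommand{\forest}[7]{%
\begin{tikzpicture}[baseline=(current bounding box.center),x=.7cm,y=1cm,inner sep=2pt]
\node (a) at (0,2) {$#1$};
\node (b) at (-1,1) {$#2$}; \node (c) at (1,1) {$#3$};
\node (d) at (-2,0) {$#4$}; \node (e) at (0,0) {$#5$}; \node (f) at (2,0) {$#6$};
\draw[thick] #7;
\end{tikzpicture}}

\title{A short bijective proof of the operator formula for monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer's operator formula counts monotone triangles with a prescribed bottom row. Fischer and Konvalinka proved it bijectively, for all integer bottom rows, by a recursive construction with many layers of signed bijections. We give a short, non-recursive bijective proof of the same result. Both sides of the formula are embedded in a signed set of forests that carries two explicit sign-reversing involutions, and the involution principle is applied once.
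\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries in $\{0,1,-1\}$ is an \emph{alternating sign matrix} (ASM) if the non-zero entries of every row and every column read $1,-1,1,\ldots,-1,1$. Mills, Robbins and Rumsey \cite{MRR} conjectured that there are $\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ such matrices of order $n$. This was settled by Zeilberger \cite{Zei}, and again by Kuperberg \cite{Kup}. A third proof, due to Fischer \cite{Fis07}, rests on her \emph{operator formula} for monotone triangles \cite{Fis06}. The derivation of that formula was shortened in \cite{Fis10,Fis16}, and Fischer and Schreier-Aigner \cite{FSA} found a multivariate version. All of these derivations are computations.

\medskip

Fischer and Konvalinka \cite{FK1} gave a bijective proof of the operator formula, on which they then based a bijective proof of the ASM theorem \cite{FK2}. They interpret the two sides as signed sets and join them by a \emph{sijection} (signed bijection), which is the last of ten constructions. A first group of inductive constructions shows that Gelfand-Tsetlin patterns behave like a determinant: they are antisymmetric, they can be summed over boxes, and they have a Laplace expansion. A further induction on the number of rows combines these. Each composition of sijections invokes the involution principle of Garsia and Milne \cite{GM}, so the principle is nested to a depth that grows with $n$. Inoue \cite{Ino} used the same tools to build a sijection that respects the top entry and the inversion number, and another that proves the multivariate formula. We know of no further bijective proof.

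\medskip

Our purpose is to give a simpler one. It needs none of the determinant-like sijections, no recursion, no auxiliary parameter, and no calculus of products and unions of sijections. The involution principle is used a single time, and the statistics just mentioned are preserved without extra work.

\subsection*{The operator formula}

We work with triangular arrays of integers whose rows are numbered $1,\ldots,n$ from the top. Row $r$ has $r$ entries, and the rows are staggered, so that each entry above the bottom row has a left and a right \emph{lower neighbour}. In a \emph{Gelfand-Tsetlin pattern} each such entry is at least its left and at most its right lower neighbour. In a \emph{monotone triangle} the rows also increase strictly. ASMs of order $n$ are encoded by the monotone triangles with bottom row $1,\ldots,n$. The operator formula says that the number of monotone triangles with bottom row $k_1<\dots<k_n$ is
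\begin{equation}\label{op}
\prod_{1\le p<q\le n}\left(\e_{k_p}+\e_{k_q}^{-1}-\e_{k_p}\e_{k_q}^{-1}\right)\prod_{1\le i<j\le n}\frac{k_j-k_i+j-i}{j-i}.
\end{equation}
Here $\e_xf(x)=f(x+1)$, and the operator acts on the polynomial before integers are substituted.

\medskip

The second product in \eqref{op} counts Gelfand-Tsetlin patterns, and each monomial of the first one shifts their bottom row. Thus \eqref{op} is the size of a signed set $\SGT(\bk)$ of \emph{shifted Gelfand-Tsetlin patterns}. Riegler \cite{Rie} extended monotone triangles to a signed set $\MT(\bk)$ for arbitrary $\bk=(k_1,\ldots,k_n)\in\Z^n$. Both sets are defined in Section~\ref{sec:patterns}, and they are the ones used in \cite{FK1}. We prove the result of that paper in its full generality.

\begin{theorem}
For every $\bk\in\Z^n$ there is an explicit sijection $\Gamma_{\bk}\colon\MT(\bk)\Rightarrow\SGT(\bk)$. In particular, the signed number of monotone triangles with bottom row $\bk$ is \eqref{op}.
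\end{theorem}

\subsection*{Outline of the bijective proof}

Once the entries are decorated with arrows, each entry of a monotone triangle ranges over an interval determined by its two lower neighbours. We write this interval as a difference of half-lines,
\[
[a,b)=[a,\infty)-[b,\infty).
\]
To pick a half-line is to pick a lower neighbour as a \emph{parent}, so the array becomes a forest. The forests in which some entry has two children cancel in pairs. Any other forest consists of $n$ paths of different lengths, and any two of these paths single out one arrow: the one on the longer path in the row where the shorter path ends. These $\binom n2$ arrows select the terms from the $\binom n2$ factors of the operator in \eqref{op}. We move their effect to the bottom row and obtain a forest without arrows. The same steps, taken backwards and without arrows, lead to a Gelfand-Tsetlin pattern.

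\medskip

Several ingredients are borrowed. Problem~\ref{prob:theta} below is a version of the map $\Xi$ of \cite{FK1}, and the exchange of two arrows in Problem~\ref{prob:beta} is modelled on the map $\Phi_3$ there. It is the combinatorial form of the two-particle cancellation in the Bethe ansatz \cite{Lieb}. Our half-lines correspond to sending the auxiliary integer of \cite{FK1} to infinity; compare also \cite{Ino}, which stresses the advantage of half-open intervals. The arrowed triangles and their weight come from \cite{FSA}. Cancellations of the same kind occur in Makhlin's derivation of Weyl's character formula from Brion's theorem \cite{Mak}, where only $n!$ vertex cones of a Gelfand-Tsetlin polytope contribute, and in its Hall-Littlewood analogue \cite{FM}. Our contribution is the forest model, in which one cancellation serves both sides of the formula and the operator can be read off directly.

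\subsection*{Outline of the paper}

Sections~\ref{sec:signed} and~\ref{sec:patterns} define the objects and put arrows on monotone triangles. Section~\ref{sec:forests} introduces forests and two involutions on them, and Section~\ref{sec:main} constructs $\Gamma_{\bk}$. As in \cite{FK1}, maps are presented as Problems followed by Constructions. Nothing from the papers above is assumed.

\section{Signed sets and sijections}\label{sec:signed}

A \emph{signed set} $\underline S$ is a set, possibly infinite, whose elements have signs $\pm1$. If it is finite, its \emph{size} $|\underline S|$ is the sum of the signs. Signs are reversed in $-\underline S$, inherited in disjoint unions, and multiplied in pairs and tuples. An involution is \emph{sign-reversing} if it changes the sign of every element that it does not fix. A \emph{sijection} $\underline S\Rightarrow\underline T$ of finite signed sets is a sign-reversing involution on $\underline S\sqcup-\underline T$ without fixed points. Its existence implies $|\underline S|=|\underline T|$. We use the involution principle \cite{GM} in the following form.

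\begin{prop}\label{prop:GM}
Let $\varphi$ and $\psi$ be sign-reversing involutions on a finite signed set, and suppose that $\psi$ has no fixed points. Starting from a fixed point of $\varphi$, apply $\psi,\varphi,\psi,\ldots$ until a fixed point of $\varphi$ is reached. This defines an involution on the fixed points of $\varphi$ that changes the sign of each of them.
\end{prop}

\begin{proof}
Draw a $\varphi$-edge or a $\psi$-edge for each two-element orbit. Every vertex meets one $\psi$-edge and at most one $\varphi$-edge. So the component of a fixed point of $\varphi$ is an alternating path that ends in another such point. The path begins and ends with $\psi$-edges, hence has odd length.
\end{proof}

\section{Gelfand-Tsetlin patterns and monotone triangles}\label{sec:patterns}

\subsection*{Arrowed patterns}

Each entry of an array will carry an \emph{arrow}. An arrow may have a left head and a right head, which point at the upper left and upper right neighbour of the entry, if these exist. The four arrows, their signs, and three numbers attached to them are as follows.
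\[
\begin{array}{c|cccc}
\mu & \nw & \nE & \dbl & \circ\\ \hline
\sign(\mu) & 1&1&-1&1\\
\lambda(\mu) & 0&1&0&1\\
\rho(\mu) & 0&1&1&0\\
\varepsilon(\mu)=\lambda(\mu)+\rho(\mu)-1 & -1&1&0&0
\end{array}
\]
We call $\circ$ the \emph{blank} arrow and put $\A=\{\nw,\nE,\dbl\}$. Whenever we speak of the \emph{first} entry with some property, we read the rows from top to bottom and each row from left to right.

\begin{definition}
Let the entry $y$ have left lower neighbour $x$ with arrow $\mu$ and right lower neighbour $z$ with arrow $\nu$. Its \emph{left threshold} is $x+\rho(\mu)$ and its \emph{right threshold} is $z+\lambda(\nu)$. We say that $y$ \emph{reaches} a threshold if it is at least as large. The entry is \emph{regular} if it reaches only the left threshold, and \emph{reversed} if it reaches only the right one.

A \emph{pattern} is an array with arrows in which every entry above the bottom row is regular or reversed. Its sign is the product of the signs of the arrows, times $-1$ for each reversed entry. Among the patterns with bottom row $\bk$, those with only blank arrows form $\GT(\bk)$, and those with all arrows in $\A$ form $\AMT(\bk)$.
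\end{definition}

By the table, the definition amounts to the following two rules.
\begin{itemize}
\item[(R1)] $y$ is regular if and only if $x\le y\le z$ and no lower neighbour equal to $y$ points at $y$.
\item[(R2)] $y$ is reversed if and only if $x\ge y\ge z$ and every lower neighbour equal to $y$ points at $y$.
\end{itemize}
In particular, $\GT(\bk)$ and $\AMT(\bk)$ are finite.

\subsection*{Shifted Gelfand-Tsetlin patterns}

In $\GT(\bk)$ the rules read $x\le y\le z$ and $x>y>z$. These are the signed Gelfand-Tsetlin patterns of \cite{Fis05}, and for every $\bk\in\Z^n$ we have
\begin{equation}\label{gt}
|\GT(\bk)|=\det_{1\le i,j\le n}\binom{k_i+i}{j-1}=\prod_{1\le i<j\le n}\frac{k_j-k_i+j-i}{j-i}.
\end{equation}
We recall the reason. Subtract from each row of the matrix its predecessor and expand along the first column. The remaining entry $\binom{k_{i+1}+i+1}{j}-\binom{k_i+i}{j}$ is the signed sum of $\binom{y+i}{j-1}$ over all $y$ allowed above $k_i$ and $k_{i+1}$. By multilinearity the determinant obeys the same recursion as $|\GT(\bk)|$, and both are $1$ for $n=1$. The second equality is Vandermonde's.

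An \emph{arrow pattern} is a tuple $T=(T_{pq})_{1\le p<q\le n}$ of arrows from $\A$.\footnote{In \cite{FK1} these arrows are drawn pointing downwards: our $\nE$ is $\swarrow$ there, and our $\nw$ is $\searrow$.} It shifts $\bk$ to the row $d(\bk,T)=(d_1,\ldots,d_n)$ given by
\begin{equation}\label{d}
d_p=k_p+\sum_{q>p}\rho(T_{pq})+\sum_{q<p}\bigl(\lambda(T_{qp})-1\bigr).
\end{equation}
The signed set $\SGT(\bk)$ consists of the pairs $(T,B)$, where $T$ is an arrow pattern and $B\in\GT(d(\bk,T))$. The factor of the operator in \eqref{op} indexed by $p<q$ is $\sum_{\mu\in\A}\sign(\mu)\e_{k_p}^{\rho(\mu)}\e_{k_q}^{\lambda(\mu)-1}$. Hence, by \eqref{gt}, the size of $\SGT(\bk)$ is \eqref{op}.

\subsection*{Monotone triangles}

A \emph{descent} is a pair $x>z$ of consecutive entries in a row, with $x$ on the left. An entry is \emph{pinched} if it has two upper neighbours and is equal to both. In these terms the definition from \cite{Rie,FK1} reads as follows.

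\begin{definition}
$\MT(\bk)$ consists of the arrays, without arrows and with bottom row $\bk$, such that
\begin{itemize}
\item[(M1)] every entry above the bottom row lies weakly between its lower neighbours;
\item[(M2)] every pinched entry belongs to a descent;
\item[(M3)] if $y$ lies above a descent, then any lower neighbour equal to $y$ is pinched.
\end{itemize}
The sign is $(-1)^r$, where $r$ is the number of descents plus the number of pinched entries that belong to two descents.
\end{definition}

For strictly increasing $\bk$ these are the ordinary monotone triangles, all with sign $1$.

\begin{problem}\label{prob:theta}
Construct a sign-reversing involution $\theta$ on $\AMT(\bk)$ such that erasing the arrows is a sign-preserving bijection from its fixed points to $\MT(\bk)$.
\end{problem}

\begin{proof}[Construction]
An entry that is not pinched has a side on which its upper neighbour is missing or has a different value. Call this its \emph{free} side, choosing the left one if both qualify. Its \emph{plain} arrow has a single head, on the free side. Take the first entry, if any, that is not pinched and does not carry its plain arrow. This entry has a head on the other side. Let $\theta$ keep that head and add or remove the head on the free side. Rules (R1) and (R2) do not see the change, so $\theta$ is a sign-reversing involution. In a fixed point, all entries that are not pinched carry plain arrows, so only pinched entries can point at equal upper neighbours.

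We claim that in a fixed point no reversed entry lies above two equal entries. Otherwise let $y$ be a highest such entry. Both lower neighbours equal $y$ and point at it, so both are pinched, and $y$ is the middle one of three equal entries in its row. Each upper neighbour of $y$ therefore equals $y$ and lies above two equal entries. Since $y$ points at one of them, that one is reversed, a contradiction.

So the reversed entries are exactly those above descents, and by (R1) and (R2),
\begin{equation}\label{forced}
\text{an entry points at an equal upper neighbour $y$}\iff\text{$y$ lies above a descent.}
\end{equation}
This determines the arrows of the pinched entries, so a fixed point is determined by its array. The array satisfies (M1) by the rules, (M2) because every arrow in $\A$ has a head, and (M3) by \eqref{forced}. Conversely, given an element of $\MT(\bk)$, decorate the pinched entries according to \eqref{forced} and all others with plain arrows. All arrows lie in $\A$ by (M2), and \eqref{forced} holds for all entries by (M3). By (M1) and the rules, the result is a pattern, and it is fixed by $\theta$. The signs agree, since reversed entries correspond to descents and $\dbl$ appears exactly on the pinched entries that belong to two descents.
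\end{proof}

If a row of an element of $\AMT(\bk)$ increases strictly, then the entries of the row above are regular, and they increase strictly because every arrow has a head. So for strictly increasing $\bk$ no entry is reversed or pinched, and only the first paragraph of the construction is needed.

\section{Some involutions on forests}\label{sec:forests}

\begin{definition}
A \emph{forest} is an array with arrows in which every entry above the bottom row has chosen one lower neighbour as its \emph{parent} and reaches the threshold on that side. The amount by which it exceeds this threshold is its \emph{gap}. The sign of a forest is the product of the signs of the arrows, times $-1$ for each entry whose parent is on the right. Its \emph{weight} is $(w_1,\ldots,w_n)$, where
\[
w_r=(\text{sum of row }r)-(\text{sum of row }r-1)+(\text{sum of $\varepsilon$ over the arrows in row }r)
\]
and row $0$ is empty. Among the forests with bottom row $\bk$, those with only blank arrows form $\F_\circ(\bk)$, and those with all arrows in $\A$ form $\F(\bk)$.
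\end{definition}

The arrows, the parents and the non-negative gaps can be chosen freely, and together with $\bk$ they determine the forest. There are only finitely many forests with given bottom row and weight, because every entry is at least $\min_ik_i$, and the arrows and the weight determine the row sums. A pattern is a forest in exactly one way, and its two signs agree. Everything in this section applies to $\F(\bk)$ and to $\F_\circ(\bk)$ alike.

\begin{problem}\label{prob:alpha}
Construct a weight-preserving, sign-reversing involution $\alpha$ on forests whose fixed points are the patterns.
\end{problem}

\begin{proof}[Construction]
A forest fails to be a pattern exactly when some entry reaches both of its thresholds. Switch the parent of the first such entry, keeping all values and arrows.
\end{proof}

\subsection*{Simple forests}

A \emph{fork} is an entry with two children, and a forest without forks is \emph{simple}. In a simple forest each row has exactly one childless entry. The entries to the left of it have their child on the upper right, and those to the right of it have their child on the upper left. The forest thus consists of $n$ non-crossing paths rising from the bottom row, one ending in each row. The path that ends in row $j$ is called \emph{strand $j$}. We record:
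\begin{itemize}
\item the left-to-right order $\prec$ of the strands, a linear order on $\{1,\ldots,n\}$;
\item for $i\le j$, the arrow $t_{ij}=t_{ji}$ on strand $i$ in row $j$;
\item for $i<j$, the gap $m_{ij}=m_{ji}$ of the entry of strand $i$ in row $j-1$.
\end{itemize}
This lists every arrow and every gap once. Choosing the childless entry of row $j$ is the same as choosing the rank of $j$ among $1,\ldots,j$ in the order $\prec$. So the simple forests with a given bottom row are in bijection with the \emph{codes} $(\prec,t,m)$, whose three parts are arbitrary.

\begin{prop}\label{prop:code}
Consider a simple forest with code $(\prec,t,m)$, and let $b_j$ be the bottom entry of strand $j$. Its sign is $\sign(\prec)\prod_{i\le j}\sign(t_{ij})$, where $\sign(\prec)$ is the sign of $\prec$ as a permutation. Its weight is given by
\begin{equation}\label{weight}
w_j=b_j+\sum_{i\succ j}\rho(t_{ij})+\sum_{i\prec j}\lambda(t_{ij})+\varepsilon(t_{jj})+M_j,
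\end{equation}
where $M_j=\sum_{i>j}m_{ij}-\sum_{i<j}(m_{ij}+1)$ depends only on $m$.
\end{prop}

\begin{proof}
Let $i<j$, and consider the step of strand $i$ from row $j$ to row $j-1$. If $i\prec j$, the parent is on the left and the value increases by $m_{ij}+\rho(t_{ij})$. If $i\succ j$, the parent is on the right and the value increases by $m_{ij}+\lambda(t_{ij})$. This gives the sign.

Now split $w_j$ into the contributions of the strands $i\le j$. Strand $j$ contributes its top entry plus $\varepsilon(t_{jj})$. The top entry is $b_j$ plus the increases along strand $j$, and these are the terms of \eqref{weight} with $i>j$. A strand $i<j$ contributes $\varepsilon(t_{ij})$ minus its increase from row $j$ to row $j-1$. Since $\varepsilon=\lambda+\rho-1$, this is $\lambda(t_{ij})-m_{ij}-1$ if $i\prec j$, and $\rho(t_{ij})-m_{ij}-1$ if $i\succ j$.
\end{proof}

The point of \eqref{weight} is that the arrow $t_{ij}$ adds $\rho(t_{ij})$ to the weight of the left strand and $\lambda(t_{ij})$ to that of the right strand, no matter which of the two it sits on.

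\begin{problem}\label{prob:beta}
Construct a weight-preserving, sign-reversing involution $\beta$ on forests whose fixed points are the simple forests.
\end{problem}

\begin{proof}[Construction]
Let $x$ be the first fork, say in row $r+1$, and let $\mu$ be its arrow. The top $r$ rows form a simple forest with a code $(\prec,t,m)$. The children of $x$ are the bottom entries of two of its strands $i\prec j$, which are adjacent in $\prec$. If $g_i$ and $g_j$ are their gaps, their values are
\[
b_i=x+\lambda(\mu)+g_i,\qquad b_j=x+\rho(\mu)+g_j.
\]
Put $\nu=t_{ij}$. The map $\beta$ \emph{exchanges the two strands and exchanges the arrows $\mu$ and $\nu$}. More precisely, give $x$ the arrow $\nu$, and give its left and right child the values
\[
b'_j=x+\lambda(\nu)+g_j,\qquad b'_i=x+\rho(\nu)+g_i,
\]
respectively. Then rebuild the top $r$ rows over the new row $r$ from the code in which $j\prec i$ and $t_{ij}=\mu$, the rest of the code being unchanged. The parents of the entries in row $r$, and everything else below, are kept.

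The first fork is still $x$, so $\beta$ is an involution. It transposes two elements of $\prec$ and permutes the arrows, so it reverses the sign. By \eqref{weight}, the identities
\[
b_i+\rho(\nu)=b'_i+\lambda(\mu),\qquad b_j+\lambda(\nu)=b'_j+\rho(\mu)
\]
show that $w_i$ and $w_j$ are preserved. For the other strands no term of \eqref{weight} changes, as $i$ and $j$ are adjacent. The sum of row $r$ and the sum of $\varepsilon$ over row $r+1$ both grow by $\varepsilon(\nu)-\varepsilon(\mu)$, so $w_{r+1}$ is preserved. The components $w_{r+2},\ldots,w_n$ are unaffected.
\end{proof}

\begin{example}
The following forests are exchanged by $\beta$. Both have weight $(5,3,1)$.
\[
\forest{\aL6}{\aR5}{\aL4}{\aL1}{\aD3}{\aR6}{(a)--(b) (b)--(e) (c)--(e)}
\quad\overset{\beta}{\longleftrightarrow}\quad
\forest{\aL6}{\aL4}{\aD6}{\aL1}{\aR3}{\aR6}{(a)--(c) (b)--(e) (c)--(e)}
\]
\end{example}

\section{Combinatorics of the operator formula}\label{sec:main}

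A \emph{shifted forest} is a triple $(s,T,B)$, where $s=(s_1,\ldots,s_n)\in\A^n$, $T$ is an arrow pattern, and $B\in\F_\circ(d(\bk,T))$. We write $\SF(\bk)$ for the signed set of these triples. The $j$-th component of the weight of a triple is defined to be $w_j(B)+\varepsilon(s_j)$. We call the triple simple if $B$ is simple, and we let $\alpha$ and $\beta$ act on it through $B$.

\begin{problem}\label{prob:pi}
Construct a bijection $\pi$ from the simple elements of $\F(\bk)$ to the simple elements of $\SF(\bk)$ that preserves sign and weight.
\end{problem}

\begin{proof}[Construction]
Take a simple forest with code $(\prec,t,m)$ and strands $j_1\prec\dots\prec j_n$. Set
\[
s_j=t_{jj},\qquad T_{pq}=t_{j_pj_q}\quad(p<q),
\]
and let $B$ be the simple forest with bottom row $d(\bk,T)$, blank arrows, order $\prec$ and gaps $m$. The code can be read back from $(s,T,B)$, and every simple triple arises, so this is a bijection. It preserves the sign by Proposition~\ref{prop:code}. For $j=j_p$, equations \eqref{weight} and \eqref{d} give
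\[
w_j=k_p+\sum_{q>p}\rho(T_{pq})+\sum_{q<p}\lambda(T_{qp})+\varepsilon(s_j)+M_j
=\bigl(d_p+p-1+M_j\bigr)+\varepsilon(s_j).
\]
The last bracket is $w_j(B)$, by \eqref{weight} for blank arrows.
\end{proof}

\begin{example}
Here $2\prec3\prec1$, the arrow pattern is listed as $(T_{12},T_{13},T_{23})$, and both sides have weight $(7,1,1)$.
\[
\forest{\aL8}{\aR3}{\aL6}{\aR1}{\aL3}{\aD6}{(a)--(c) (b)--(d) (c)--(f)}
\ \overset{\pi}{\longmapsto}\
\left((\nw,\nE,\nw),\ (\nE,\nw,\dbl),\ \forest{8}{3}{5}{2}{4}{4}{(a)--(c) (b)--(d) (c)--(f)}\right)
\]
\end{example}

\begin{problem}\label{prob:Gamma}
Given $\bk\in\Z^n$, construct a sijection $\Gamma_{\bk}\colon\MT(\bk)\Rightarrow\SGT(\bk)$.
\end{problem}

\begin{proof}[Construction]
We define two sign-reversing involutions on $\Om=\F(\bk)\sqcup-\SF(\bk)$.

Let $\psi$ act as $\pi$ or $\pi^{-1}$ on the simple elements and as $\beta$ on all others. It preserves the weight and has no fixed points.

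The fixed points of $\alpha$ form the finite set
\[
\underline P=\AMT(\bk)\sqcup-\bigl(\A^n\times\SGT(\bk)\bigr).
\]
Let $\varphi$ act as $\alpha$ outside $\underline P$ and as $\theta$ on $\AMT(\bk)$. On $\A^n\times\SGT(\bk)$, let it exchange $\nE$ and $\dbl$ in the first position $j$ with $s_j\ne\nw$, if there is one. By Problem~\ref{prob:theta}, the fixed points of $\varphi$ are identified with $\MT(\bk)\sqcup-\SGT(\bk)$.

The elements of $\Om$ that have the same weight as some element of $\underline P$ form a finite set. This set is stable under $\psi$. It is also stable under $\varphi$, which maps $\underline P$ to itself and preserves the weight elsewhere. Proposition~\ref{prop:GM}, applied to this set, gives $\Gamma_{\bk}$.
\end{proof}

Since $|\SGT(\bk)|$ equals \eqref{op}, the Theorem is proved. As an illustration, for $\bk=(1,2,3)$ a walk with seven applications of $\psi$ gives
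\[
\begin{array}{c}2\\1\ \ 2\\1\ \ 2\ \ 3\end{array}
\quad\overset{\Gamma_{\bk}}{\longleftrightarrow}\quad
\left((\nw,\nw,\nE),\ \begin{array}{c}2\\2\ \ 2\\1\ \ 2\ \ 2\end{array}\right).
\]

\section{Concluding remarks}

\subsection*{Statistics}

The maps $\alpha$, $\beta$ and $\pi$ preserve the weight and the number of arrows of each of the three kinds in $\A$. If we let $\varphi$ fix all of $\underline P$, the construction therefore yields a sijection
\[
\AMT(\bk)\Rightarrow\A^n\times\SGT(\bk)
\]
that preserves these $n+3$ statistics. This is the bijective form of the multivariate operator formula of \cite{FSA}, for which a sijection was first given by Inoue \cite{Ino}.

The sijection $\Gamma_{\bk}$ preserves the top entry. Indeed, $\varphi$ changes no values, while $\psi$ preserves both $w_1$ and the top arrow, which is $s_1$ in a shifted forest. For strictly increasing $\bk$ the involution $\theta$ only exchanges $\nE$ and $\dbl$, so the number of right heads is constant along every walk. Hence the number of entries of a monotone triangle that equal their upper left neighbour, which is an inversion number, becomes the number of right heads in $T$.

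\subsection*{Open questions}

Our sijection still relies on the involution principle, and we have no good bound on the length of the walks. It would be interesting to describe their endpoints directly. One may also ask whether forests can shorten the remaining steps \cite{FK2} of the bijective proof of the ASM theorem.

\end{document}
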